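\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Range of a spherical mean transform]{A short proof of the range theorem for a spherical mean transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transform that sends a function supported in a ball to its averages over the spheres centered on the boundary. Agranovsky, Finch, and Kuchment proved that, in every dimension, its range on smooth functions is cut out by orthogonality conditions alone. We give a short self-contained proof of their theorem. For each spherical harmonic a preimage is written down explicitly, and the maximum principle shows that it is supported in the ball. An integration by parts in the frequency variable gives the bound needed to sum the harmonics. Neither the moment conditions nor the Darboux equation are used.
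\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the closed unit ball in $\RR^n$, $n\geq 2$, let $S$ be its boundary, and let $d\theta$ be the area measure on $S$ normalized to total mass one. Our subject is the \emph{restricted spherical mean operator}
$$
R_Sf(x,t)=\int_S f(x+t\theta)\,d\theta,\qquad x\in S,\ t\geq 0,
$$
acting on smooth functions supported in $B$. It models the measurements of thermoacoustic tomography (see the survey \cite{KuKu}), and a description of its range tells which measurements are consistent.

Two families of range conditions are known. Moment conditions were stated by Patch \cite{Patch}. Orthogonality conditions, which involve the Dirichlet spectrum of the ball, were found by Ambartsoumian and Kuchment \cite{AmbKuc} in the plane and, for the related wave data, by Finch and Rakesh \cite{FR} in odd dimensions. Agranovsky, Kuchment, and Quinto \cite{AKQ} proved that the two families together describe the range in any dimension. Agranovsky, Finch, and Kuchment \cite{AFK} then showed that the orthogonality conditions suffice by themselves.

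We know of two proofs of this last theorem. The original one derives the moment conditions from the orthogonality conditions and then invokes the main theorem of \cite{AKQ}. The second, due to Agranovsky and Nguyen \cite{AN} and carried over to curved spaces in \cite{Ng}, starts from the solution of a backward boundary value problem for the Darboux equation, whose regularity at the singular time $t=0$ is taken from \cite{AKQ}. It continues with domain of dependence arguments, the nondegeneracy of a $2m\times 2m$ linear system for each degree $m$ of spherical harmonics, and analytic continuation. More recent papers give range descriptions of other kinds \cite{AAKS1,AAKS2,KuKu2}; the one for even dimensions in \cite{AAKS2} is deduced from the theorem of \cite{AFK}.\footnote{A further work, \emph{A unified range characterization for the spherical mean transform}, is cited in \cite{BZ}. We have not seen it.}

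The purpose of this note is to show that {\bf the whole theorem follows from the Paley--Wiener theorem, the maximum principle, and Green's formula}, together with textbook properties of Bessel functions. For data containing a single harmonic of degree $m$, separation of variables produces a preimage, and only its support is in question. We regard its radial factor $\Phi$ as a function on $\RR^{n+2m}$. Then $\Delta^m\Phi=0$ outside the unit ball, while every $\Delta^k\Phi$ vanishes on the unit sphere and at infinity. Hence $\Phi=0$ outside the ball. An elementary estimate, uniform in $m$, then allows us to add the harmonics.

The theorem is stated in Section \ref{S:result} and proved in Section \ref{S:proof}. Section \ref{S:remarks} contains remarks, including the sources of the ideas we borrow.

\section{Formulation of the result}\label{S:result}

We begin with notation. The class $C_0^\infty(B)$ consists of the smooth functions on $\RR^n$ supported in $B$. Likewise, $C_0^\infty(S\times[0,2])$ and $C_0^\infty[0,2]$ consist of the smooth functions on $S\times\RR$ and on $\RR$ that vanish for $t\notin[0,2]$. In particular, they vanish to infinite order at $t=0$. We take the data to be real, since real and imaginary parts can be treated separately. The norm and inner product of $L^2(B)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

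Let $j_p(\lambda)=2^p\Gamma(p+1)\lambda^{-p}J_p(\lambda)$ be the normalized Bessel function, which is even and entire. The Fourier--Bessel transform of $\gamma\in C_0^\infty[0,2]$ is
$$
\widehat\gamma(\lambda)=\int_0^\infty\gamma(t)j_{n/2-1}(\lambda t)t^{n-1}dt.
$$
For $g\in C_0^\infty(S\times[0,2])$, we write $\widehat g(x,\lambda)$ for the transform in $t$. Fix a real orthonormal basis $\{Y^m_l\}$ of $L^2(S,d\theta)$, where $Y^m_l$ is a spherical harmonic of degree $m$, and put
$$
g_{m,l}(t)=\int_S g(\theta,t)Y^m_l(\theta)\,d\theta .
$$

\begin{theorem}[Agranovsky, Finch, and Kuchment \cite{AFK}]\label{T:Main}
For $g\in C_0^\infty(S\times[0,2])$, the following are equivalent:
\begin{enumerate}
\item $g=R_Sf$ for some $f\in C_0^\infty(B)$.
\item Whenever $\psi$ is an eigenfunction of the Dirichlet Laplacian in $B$ with eigenvalue $-\lambda^2$,
$$
\int_{S\times[0,2]}g(x,t)\,\partial_\nu\psi(x)\,j_{n/2-1}(\lambda t)\,t^{n-1}dx\,dt=0,
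$$
where $\partial_\nu$ is the outward normal derivative.
\item For all $m\geq0$ and all $l$, the function $\widehat g_{m,l}$ vanishes at every zero of $j_{m+n/2-1}$.
\end{enumerate}
\end{theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are easy and appear in \cite{AKQ}; we include their proofs. The substance is $(3)\Rightarrow(1)$, which we obtain by summation from the following statement about one harmonic.

\begin{theorem}\label{T:one}
Let $P$ be a homogeneous harmonic polynomial of degree $m$ with $\int_SP^2d\theta=1$. Suppose that $\gamma\in C_0^\infty[0,2]$ and that $\widehat\gamma$ vanishes at every zero of $j_{m+n/2-1}$. Then there is $f\in C_0^\infty(B)$, the product of $P$ and a radial function, such that
\begin{equation}\label{E:solve}
R_Sf(x,t)=\gamma(t)P(x),\qquad x\in S,\ t\geq 0.
\end{equation}
Moreover, with $w_k(\lambda)=\lambda^2(1+\lambda)^{2k+n}$ and a constant $C$ depending only on $n$,
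\begin{equation}\label{E:bound}
\|\Delta^kf\|^2\leq C\int_0^\infty\bigl|(w_k\widehat\gamma)'(\lambda)\bigr|^2\,\frac{d\lambda}{\lambda},\qquad k=0,1,2,\dots
\end{equation}
\end{theorem}

\section{Proof of Theorems \ref{T:one} and \ref{T:Main}}\label{S:proof}

We first list the classical facts that will be used.

\smallskip
(A) \emph{Radial Fourier transform} \cite[Ch.~IV]{SW}. The mean of $e^{i\lambda y\cdot\theta}$ over the unit vectors $\theta\in\RR^N$ is $j_{N/2-1}(\lambda|y|)$. Thus $\widehat\gamma(|\xi|)$ is a constant multiple of the Fourier transform of $\gamma(|x|)\in C_0^\infty(\RR^n)$, and for some $c=c(n)>0$,
\begin{equation}\label{E:inv}
\gamma(t)=c\int_0^\infty\widehat\gamma(\lambda)j_{n/2-1}(\lambda t)\lambda^{n-1}d\lambda,\qquad t\geq0.
\end{equation}

(B) \emph{Paley--Wiener theorem} \cite[Theorem 7.3.1]{Hor}. Since $\gamma(|x|)$ is smooth and supported in $|x|\leq2$, the even entire function $\widehat\gamma$ satisfies
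\begin{equation}\label{E:PW}
|\widehat\gamma(\lambda)|\leq C_K(1+|\lambda|)^{-K}e^{2|\im\lambda|}\quad\text{for every }K.
\end{equation}
In the opposite direction, an entire function on $\CC^N$ bounded by $Ce^{|\im\zeta|}$ is the Fourier transform of a distribution supported in the closed unit ball.

\smallskip
(C) \emph{Bessel functions} \cite[\S\S7.21, 15.21, 15.25]{Wat}. For $p>-1$, the zeros of $j_p$ are real, nonzero, and simple. There are constants $A>0$ and $a\in\RR$ such that, as $|\lambda|\to\infty$ with $\re\lambda\geq0$,
$$
j_p(\lambda)=A\lambda^{-p-1/2}\Bigl(\cos(\lambda-a)+O\bigl(|\lambda|^{-1}e^{|\im\lambda|}\bigr)\Bigr).
$$

(D) \emph{Helmholtz equation.} If $P$ is a homogeneous harmonic polynomial of degree $m$ and $r=|x|$, then
$$
\Delta\bigl(\varphi(r)P\bigr)=\Bigl(\varphi''+\frac{n+2m-1}{r}\varphi'\Bigr)P .
$$
Hence $j_{m+n/2-1}(\lambda|x|)P(x)$ solves $(\Delta+\lambda^2)u=0$ in $\RR^n$. Every solution of this equation in $\RR^n$ has the mean value property
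\begin{equation}\label{E:mean}
\int_Su(x+t\theta)\,d\theta=j_{n/2-1}(\lambda t)\,u(x),
\end{equation}
because the left side, as a function of $t$, is a regular radial solution with value $u(x)$ at $t=0$.

\medskip
Now let $\gamma$ and $P$ be as in Theorem \ref{T:one}, and set $p=m+n/2-1$. The function $\gamma(|x|)$ vanishes to infinite order at the origin. Putting $t=|x|$ in (\ref{E:inv}) and applying $\Delta^k$ at $x=0$, we get
\begin{equation}\label{E:flat}
\int_0^\infty\widehat\gamma(\lambda)\lambda^{2k+n-1}d\lambda=0,\qquad k=0,1,2,\dots
\end{equation}
The zeros of $j_p$ are simple, so the quotient $H=\widehat\gamma/j_p$ is even and entire.

\begin{lemma}\label{L:div}
$|H(\lambda)|\leq C_K(1+|\lambda|)^{-K}e^{|\im\lambda|}$ for every $K$ and all $\lambda\in\CC$.
\end{lemma}

\begin{proof}
It is enough to consider large $\lambda$ with $\re\lambda\geq0$. Let $E$ be the set where $|\im\lambda|\geq1$ or $\re\lambda\in a+\pi\ZZ$. Since $|\cos(s+i\tau)|^2=\cos^2s+\sinh^2\tau$, we have $|\cos(\lambda-a)|\geq\frac13e^{|\im\lambda|}$ on $E$. So (C) and (\ref{E:PW}) give the estimate on $E$. The complement of $E$ consists of $\pi\times2$ rectangles whose boundaries lie in $E$, and the maximum modulus principle extends the estimate to them.
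\end{proof}

The constants in this lemma depend on $m$, but they will not enter (\ref{E:bound}). Let $N=n+2m$, so that $p=N/2-1$, and define
$$
\Phi(y)=c\int_0^\infty H(\lambda)j_p(\lambda|y|)\lambda^{n-1}d\lambda,\qquad y\in\RR^N.
$$

\begin{lemma}\label{L:supp}
The function $\Phi$ is smooth and vanishes for $|y|\geq1$.
\end{lemma}

\begin{proof}
We have $\lambda^{n-1}=\lambda^{-2m}\lambda^{N-1}$. Therefore, by (A), $\Phi$ is a constant multiple of the inverse Fourier transform of $|\xi|^{-2m}H(|\xi|)$. This function is integrable on $\RR^N$ and decreases rapidly. So $\Phi$ is smooth, and the Riemann--Lebesgue lemma gives:
\begin{itemize}
\item[(i)] every $\Delta^k\Phi$ tends to zero at infinity.
\end{itemize}
For $|y|=1$, we have $\Delta^k\Phi(y)=c\int_0^\infty(-\lambda^2)^kH(\lambda)j_p(\lambda)\lambda^{n-1}d\lambda$. Since $Hj_p=\widehat\gamma$, identity (\ref{E:flat}) gives:
\begin{itemize}
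\item[(ii)] every $\Delta^k\Phi$ vanishes on the unit sphere.
\end{itemize}
The Fourier transform of $\Delta^m\Phi$ is a constant multiple of $H(|\xi|)$. As $H$ is even, this extends to the entire function $H(\sqrt{\zeta\cdot\zeta})$ on $\CC^N$. If $\lambda^2=\zeta\cdot\zeta$, then
$$
2|\im\lambda|^2=|\lambda^2|-\re\lambda^2\leq|\zeta|^2-\re(\zeta\cdot\zeta)=2|\im\zeta|^2 .
$$
By Lemma \ref{L:div} the extension is bounded by $Ce^{|\im\zeta|}$, and (B) gives:
\begin{itemize}
\item[(iii)] $\Delta^m\Phi=0$ for $|y|\geq1$.
\end{itemize}
Suppose that $\Delta^{k+1}\Phi=0$ for $|y|\geq1$. Then $\Delta^k\Phi$ is harmonic outside the unit ball, so it vanishes there by (i), (ii), and the maximum principle. Starting from (iii), we reach $\Phi$ in $m$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
For $x\in\RR^n$, put
\begin{equation}\label{E:f}
u_\lambda(x)=H(\lambda)j_p(\lambda|x|)P(x),\qquad
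f(x)=c\int_0^\infty u_\lambda(x)\lambda^{n-1}d\lambda .
\end{equation}
Then $f(x)=\Phi(x,0)P(x)$, where $(x,0)\in\RR^n\times\RR^{2m}$, and so $f\in C_0^\infty(B)$ by Lemma \ref{L:supp}. Each $u_\lambda$ solves the Helmholtz equation and equals $\widehat\gamma(\lambda)P$ on $S$. By (\ref{E:mean}) and (\ref{E:inv}), for $x\in S$,
$$
R_Sf(x,t)=cP(x)\int_0^\infty\widehat\gamma(\lambda)j_{n/2-1}(\lambda t)\lambda^{n-1}d\lambda=\gamma(t)P(x).
$$
This is (\ref{E:solve}).

To prove (\ref{E:bound}), fix $k$ and define, for $x\in B$ and $\lambda\geq0$,
$$
V=(1+\lambda)^{2k+n}\bigl(u_\lambda-\widehat\gamma(\lambda)P\bigr),\qquad
F=-w_k(\lambda)\widehat\gamma(\lambda)P .
$$
Both functions are smooth and decrease rapidly in $\lambda$, uniformly in $x$. They satisfy
$$
(\Delta+\lambda^2)V=F\ \text{ in }B,\qquad V=0\ \text{ on }S .
$$
Differentiation in $\lambda$, denoted by a prime, gives
$$
2\lambda V=F'-(\Delta+\lambda^2)V'.
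$$
Take the inner product with $V$. Since $V$ and $V'$ vanish on $S$, Green's formula yields
$$
2\lambda\|V\|^2=\langle F',V\rangle-\langle V',F\rangle=2\langle F',V\rangle-\langle F,V\rangle'.
$$
The function $\langle F,V\rangle$ vanishes at $\lambda=0$ and at infinity. Hence $\int_0^\infty\lambda\|V\|^2d\lambda=\int_0^\infty\langle F',V\rangle\,d\lambda$, and by the Cauchy--Schwarz inequality,
\begin{equation}\label{E:hardy}
\int_0^\infty\lambda\|V\|^2d\lambda\leq\int_0^\infty\|F'\|^2\frac{d\lambda}{\lambda}
=\|P\|^2\int_0^\infty\bigl|(w_k\widehat\gamma)'\bigr|^2\frac{d\lambda}{\lambda}.
\end{equation}
Here $\|P\|^2$ is at most the volume of $B$, because the mean of $P^2$ over the sphere $|x|=r$ is $r^{2m}$.

On the other hand, (\ref{E:f}) and (\ref{E:flat}) give
$$
\Delta^kf=c\int_0^\infty(-\lambda^2)^k\bigl(u_\lambda-\widehat\gamma(\lambda)P\bigr)\lambda^{n-1}d\lambda .
$$
Since $\lambda^{2k+n-2}\leq(1+\lambda)^{2k+n-2}$ and $\int_0^\infty\lambda(1+\lambda)^{-4}d\lambda<1$, it follows that
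$$
\|\Delta^kf\|\leq c\int_0^\infty\frac{\lambda\|V\|}{(1+\lambda)^2}\,d\lambda
\leq c\Bigl(\int_0^\infty\lambda\|V\|^2d\lambda\Bigr)^{1/2}.
$$
Together with (\ref{E:hardy}), this proves (\ref{E:bound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
$(1)\Rightarrow(2)$. Let $\omega$ be the area of $S$. The function
$$
u(x)=\frac1\omega\int_{B}f(y)j_{n/2-1}(\lambda|x-y|)\,dy
$$
solves $(\Delta+\lambda^2)u=0$, and polar coordinates centered at $x$ show that $u(x)=\widehat g(x,\lambda)$ for $x\in S$. Green's formula for $u$ and $\psi$ gives $\int_S\widehat g(x,\lambda)\partial_\nu\psi(x)\,dx=0$, which is (2).

$(2)\Rightarrow(3)$. Let $p=m+n/2-1$ and $j_p(\lambda)=0$. By (D), the function $\psi(x)=j_p(\lambda|x|)|x|^mY^m_l(x/|x|)$ is a Dirichlet eigenfunction. Its normal derivative is $\lambda j_p'(\lambda)Y^m_l$, and $\lambda j_p'(\lambda)\neq0$ by (C). So (2) gives $\widehat g_{m,l}(\lambda)=0$.

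$(3)\Rightarrow(1)$. Theorem \ref{T:one} provides $f_{m,l}\in C_0^\infty(B)$ with $R_Sf_{m,l}=g_{m,l}Y^m_l$. By (D), $\Delta^kf_{m,l}$ is a radial function times $Y^m_l(x/|x|)$. Thus, for each fixed $k$, the functions $\Delta^kf_{m,l}$ are mutually orthogonal. By (\ref{E:bound}) and Parseval's identity on $S$,
$$
\sum_{m,l}\|\Delta^kf_{m,l}\|^2\leq C\int_0^\infty\!\!\int_S\bigl|\partial_\lambda\bigl(w_k(\lambda)\widehat g(\theta,\lambda)\bigr)\bigr|^2d\theta\,\frac{d\lambda}{\lambda}.
$$
The right side is finite: $w_k$ has a double zero at the origin, and by (A), $\widehat g(\theta,\cdot)$ is a Schwartz function uniformly in $\theta$. Hence $\sum\Delta^kf_{m,l}$ converges in $L^2(\RR^n)$ for every $k\geq0$. The series $f=\sum f_{m,l}$ therefore converges in every Sobolev space on $\RR^n$, and so uniformly with all derivatives. Thus $f\in C_0^\infty(B)$ and $R_Sf=\sum g_{m,l}Y^m_l=g$.
\end{proof}

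\section{Remarks}\label{S:remarks}

\begin{enumerate}
\item The redundancy of the moment conditions \cite[Theorem 2]{AFK} is now a corollary. If $g$ satisfies condition (2) or (3), then $g=R_Sf$, and for $x\in S$,
$$
\int_0^2t^{2k+n-1}g(x,t)\,dt=\frac1\omega\int_B|x-y|^{2k}f(y)\,dy .
$$
The right side is a polynomial in $x$ of degree at most $2k$.

\item Several ingredients are borrowed. Inversion through division by a Bessel function goes back to Norton \cite{Nor}. Lemma \ref{L:div} is the division step of \cite{AmbKuc,AFK}, reproved here. The vanishing of $g$ to infinite order at $t=0$ is also the decisive hypothesis in \cite{AFK}, and it is used in \cite{AN} to show that all $\Delta^kf$ vanish on $S$. Subtracting the harmonic extension of the data is a standard device, used for instance in \cite{AN,Ng}. The passage to dimension $n+2m$ is the one in Bochner's formula \cite[Ch.~IV]{SW}, and the derivation of (\ref{E:hardy}) imitates the usual proof of Hardy's inequality.

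To our knowledge, the use of the maximum principle in Lemma \ref{L:supp} and the summation by means of (\ref{E:hardy}) are new in this problem.

\item Working in $\RR^{n+2m}$ is what makes the maximum principle available. There the singularity $|\xi|^{-2m}$ is integrable, so $\Phi$ decays at infinity before anything is known about $H$ at the origin. No such decay is available in advance for the product $\Phi P$ in $\RR^n$.

\item The assumption $n\geq2$ was used only for (\ref{E:bound}). If $n=1$, only the degrees $m=0,1$ occur and this estimate is not needed, so the proof of Theorem \ref{T:Main} covers that case as well.
\end{enumerate}

\end{document}
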